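\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,caption}
\usepackage[noend]{algpseudocode}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Semi-Bandit Optimization without Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online optimization of piecewise losses when the learner sees only the piece that contains its action. This feedback is typical of data-driven algorithm design, where the known regret bounds require the discontinuities to be \emph{dispersed}. We show that learning is possible without dispersion. Suppose that each loss is constant on each of $M$ pieces, taken from a family of VC dimension $d$. If the pieces are drawn i.i.d.\ from an arbitrary unknown distribution, the minimax regret is $\tilde\Theta(\sqrt{MdT})$, even when an adaptive adversary sets the values on them. If the pieces come from an adaptive $\sigma$-smooth adversary with an unknown base measure, we prove an upper bound of $\tilde O(d\sqrt{MT/\sigma})$ and a lower bound of $\Omega(\sqrt{MdT/\sigma})$. Both upper bounds extend to piecewise Lipschitz losses.
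\end{abstract}

\section{Introduction}

Solvers for clustering, packing, and integer programming have parameters whose best values depend on the inputs. Data-driven algorithm design treats the choice of these parameters as a learning problem \citep{GR17}. On any one input, the parameter space splits into cells within which the solver makes the same decisions, and performance can jump from one cell to the next. Evaluating every cell is expensive. A single run, however, often identifies the whole cell of the parameter that was used. \citet{BDP20} formalized this as \emph{semi-bandit} feedback.

\begin{algorithm}[h]
\caption*{\textbf{Semi-Bandit Protocol}}
\begin{algorithmic}
\For{$t=1,\dots,T$}
\State A hidden instance $x_t$ splits the action set into $M$ cells, and a hidden loss $\ell_t$ is chosen
\State The learner plays an action $A_t$ and pays $\ell_t(A_t)$
\State The learner sees the cell $C_t$ containing $A_t$ and the values of $\ell_t$ on $C_t$
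\EndFor
\end{algorithmic}
\end{algorithm}

Two separate theories cover this application. In the batch theory, instances are i.i.d.\ from an \emph{arbitrary} distribution and a combinatorial dimension governs the sample complexity, but the learner must know the entire loss function of each training instance \citep{GR17,BDDKSV21}. The online theory needs only one run per instance, but it assumes \emph{dispersion}: no small ball may contain discontinuities of many losses \citep{BDV18,BDP20}. Dispersion fails as soon as one discontinuity recurs with constant probability, as can happen with inputs made of small integers. The online bounds are then linear in $T$.

This leaves a basic question open. \emph{Is semi-bandit learning possible for every instance distribution, and at what rate?} We determine the rate up to logarithmic factors. We then allow the distribution to change adaptively, subject only to a bounded density with respect to a measure that the learner does not know.

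\subsection{Overview of Our Results}

Table~\ref{tab} places our bounds next to those known for richer and poorer feedback. Here $d$ is the VC dimension of the cells (Definition~\ref{def:dim}), and $\tilde O$ hides logarithmic factors. For piecewise Lipschitz losses on $[0,1]^k$, replace $d$ by $d+k$ in our upper bounds.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
Feedback & I.i.d.\ instances & $\sigma$-smooth, unknown base measure\\ \hline
Everything ($M=2$) & $\tilde O(\sqrt{dT})$ \citep{LM09} & $\tilde O(\sqrt{dT/\sigma})$ \citep{Bla25}\\ \hline
Own cell & Thm.~\ref{thm:iid}: $\tilde O(\sqrt{MdT})$ & Thm.~\ref{thm:smooth}: $\tilde O(d\sqrt{MT/\sigma})$\\
 & Thm.~\ref{thm:lower}: $\Omega(\sqrt{MdT})$ & Thm.~\ref{thm:lower}: $\Omega(\sqrt{MdT/\sigma})$\\ \hline
Own loss only & $\Omega(T)$ \citep{CCCFL24} & $\Omega(T)$ \citep{CCCFL24}\\ \hline
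\end{tabular}
\caption{Regret without dispersion. The middle row is new. All rates are capped at $T$.}
\label{tab}
\end{table}

\paragraph{Stochastic i.i.d.\ instances}
\begin{itemize}
\item The minimax regret is $\tilde\Theta(\sqrt{MdT})$ (Theorems~\ref{thm:iid} and~\ref{thm:lower}). The upper bound allows adversarial values on the cells, and the lower bound uses i.i.d.\ values.
\item A family of partitions into $M$ cells admits sublinear regret, uniformly over distributions, if and only if $d$ is finite (Theorem~\ref{thm:iid} and Proposition~\ref{prop:nec}).
\end{itemize}

\paragraph{Smooth adversarial instances}
\begin{itemize}
\item Regret $\tilde O(d\sqrt{MT/\sigma})$ is achievable with no access to the base measure (Theorem~\ref{thm:smooth}). This includes adversarial contextual bandits with VC policy classes.
\item The dependence on $M$, $T$, and $\sigma$ is optimal up to logarithms (Theorem~\ref{thm:lower}). A factor $\sqrt d$ separates our two bounds in this setting.
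\end{itemize}

Our guarantees are statistical. In each round, the algorithms solve a convex program with $T^{O(d)}$ variables.

\subsection{Technical Challenges}

\paragraph{A cover that keeps changing.}
The best action may lie in a region of arbitrarily small volume, so the discretization has to be built from data. When instances are visible, a short initial sample yields a good cover. Here a cell is visible only if the learner plays inside it. Parts of the cover therefore remain coarse until the losses draw the learner there, which can happen at any time. Each refresh of the cover costs exponential weights one more entropy term, and frequent refreshes are too expensive at the usual learning rate. We keep $O(\log T)$ covers, refresh the $j$-th one every $2^j$ rounds, and weight its entropy in proportion to $2^j$.

\paragraph{Variance on the fast covers.}
The lightly regularized covers can absorb only a few importance-weighted estimates. We track the \emph{exposure} of each cell, the cumulative probability of observing it. Once the exposure passes a threshold, every cover built afterwards is accurate on such cells, on average. A cell thus needs the $j$-th cover for at most $2^j$ rounds, which is exactly what the regularization can afford.

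\paragraph{Exposure that cannot be computed.}
Against a smooth adversary, exposure depends on unknown densities. The learner cannot tell when an action is poorly represented by the cover. We count the observed disagreements between actions and their representatives, and lower a representative's estimated loss once the count is too large to be noise. The counts are kept separately for each scale of the representative's probability, so that evidence gathered while it is rarely played cannot trigger a costly correction later.

\subsection{Related Work}

\paragraph{Dispersion.}
Dispersion was introduced by \citet{BDV18}. For semi-bandit feedback on a $k$-dimensional ball of radius $R$, \citet{BDP20} obtain regret $O(\sqrt{kMT\log(R/r)}+f(T,r)+TLr)$, where $f(T,r)$ counts the losses that violate $L$-Lipschitzness on the worst pair of points within distance $r$. Later work establishes dispersion for further families \citep{BNS24} and asks when the conditions behind it hold \citep{BPS26}. Our bounds have no term $f(T,r)$. The assumptions are incomparable, since a dispersed sequence need not be i.i.d.\ or smooth.

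\paragraph{Covers built from data.}
\citet{LM09} and \citet{BLLRS11} cover a VC class using observed i.i.d.\ contexts. For bidding in first-price auctions, \citet{CCCFL24} form a grid from observed discontinuities and control its error by a VC bound. This gives $\tilde O(\sqrt T)$ regret when the discontinuity is always revealed. Their Theorem~1 shows that regret is linear if only the incurred loss is seen, already for i.i.d.\ losses with two linear pieces. We use the same kind of discretization, but in all these $\sqrt T$ bounds the partition is observed whatever the learner does.

\paragraph{Smoothed online learning.}
With a known base measure, a cover can be fixed in advance \citep{HRS21,BDGR22}. With an unknown one, \citet{BRS24} treat well-specified labels and \citet{Bla25} obtains the optimal agnostic rate for classification. Recent work covers squared-loss regression \citep{CY26} and oracle efficiency \citep{VBRS26}. All four results for an unknown measure assume full information. Our dyadic refresh schedule comes from the recursive covers of \citet{Bla25}. The exposure threshold adapts the burn-in arguments of \citet{XFBJK23} and \citet{BRS24}, and Lemma~\ref{lem:net} is a censored version of covering statements in \citep{CY26,VBRS26}.

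\paragraph{Partial feedback.}
For finitely many actions, our feedback is a feedback graph made of $M$ disjoint cliques \citep{ACGMMS17}. Fixed hierarchies have been combined with importance weighting through algorithmic chaining \citep{CGGG17} and nested entropies \citep{MMRZ22}. Our estimates use implicit exploration \citep{KNVM14,Neu15}.

\section{The Learning Model}

The learner knows an action set $\cA$, an instance space $\cX$, and a partition $C(x,1),\dots,C(x,M)$ of $\cA$ for each $x\in\cX$. These sets are the \emph{cells}, and they may be empty. A cell \emph{separates} two actions if it contains exactly one of them. We make the measurability assumptions customary in VC theory, which hold automatically when $\cA$ and $\cX$ are countable.

\begin{definition}\label{def:dim}
The dimension $d$ is the largest $n$ for which some $n$ cells, from any instances, cut $\cA$ into $2^n$ nonempty pieces. Equivalently, it is the VC dimension of the sets $\{(x,i):a\in C(x,i)\}$, $a\in\cA$.
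\end{definition}

\paragraph{The losses.}
The learner also knows a partition $\cP_0$ of $\cA$ into $N$ parts. Each loss $\ell_t:\cA\to[0,1]$ is constant on the intersection of any cell of $x_t$ with any part of $\cP_0$. We assume $T\ge2$ and $d\ge1$, and set
\[
D=\ln N+d\ln(T+1).
\]
Piecewise constant losses have $N=1$. If $\cA\subseteq[0,1]^k$ and $\ell_t$ is $L$-Lipschitz on each cell, let $\cP_0$ be a grid with parts of diameter at most $1/(LT)$, and replace $\ell_t$ by its infimum on each intersection. The learner can do this on the observed cell. The regret changes by at most $1$, and $\ln N=O(k\ln(2+kLT))$.

\paragraph{The environments.}
Write $\E_t$ for expectation given everything that happened before round $t$. An environment is \emph{$\sigma$-smooth}, for $\sigma\in(0,1]$, if there is a fixed probability measure $\mu$ such that the conditional law of each $x_t$ has a density $f_t\le1/\sigma$ with respect to $\mu$. The learner knows neither $\mu$ nor $f_t$. The \emph{i.i.d.}\ environments are those with $\sigma=1$.

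In both cases, $\ell_t$ may depend arbitrarily on $x_t$ and on the past. Given the past, $A_t$ is independent of $(x_t,\ell_t)$, and we denote its law by $p_t$. The regret is
\[
R_T=\E\Big[\sum_{t=1}^T\ell_t(A_t)-\inf_{a\in\cA}\sum_{t=1}^T\ell_t(a)\Big].
\]
When proving upper bounds we assume $M/\sigma\le T$ and $D\le T$, since they are trivial otherwise. All constants hidden by $O(\cdot)$ are absolute.

\paragraph{Examples.}
If the cells are intervals, then $d\le2$. If $\cA\subseteq\mathbb R^k$ and each cell is determined by the signs of $q$ polynomials of degree at most $r$, then $d=O(k\ln(2qr))$ by the sign-pattern argument of \citet{GJ95}.
\begin{itemize}
\item \emph{Greedy knapsack.} Sorting $n$ items by $\text{value}/\text{size}^a$ gives at most $n^2$ intervals of the parameter $a$. Theorem~\ref{thm:iid} yields regret $\tilde O(n\sqrt T)$ for every instance distribution. \citet{BDP20} obtain this rate for instances with bounded densities.
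\item \emph{Stopping with correlated values.} Values $X_1,\dots,X_n\in[0,1]$ have an arbitrary joint law, and the rule $a\in[0,1]^n$ accepts the first $X_i\ge a_i$. The observed prefix identifies all rules that stop at the same index. Here $M=n+1$ and $d=O(n\ln 2n)$, so the regret against the best threshold rule is $\tilde O(n\sqrt T)$.
\item \emph{Contextual bandits.} Let $\cA$ be a class of policies $\cX\to[M]$ and $C(x,i)=\{a:a(x)=i\}$. Seeing the context and the loss of the chosen arm provides our feedback.
\end{itemize}

\section{The Stochastic i.i.d.\ Setting}

Section~\ref{sec:ftrl} gives a full-information routine for a partition that grows over time. Section~\ref{sec:exposure} measures how accurate that partition is, and Section~\ref{sec:iid} combines the two. We state the lemmas for general $\sigma$ because Section~\ref{sec:smooth} uses them again.

\subsection{Learning on a Growing Partition}\label{sec:ftrl}

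Let $\cP_s$ be the partition of $\cA$ generated by $\cP_0$ and the observed cells $C_1,\dots,C_s$. Its parts are called \emph{atoms}. Sauer's lemma gives $|\cP_s|\le N(s+1)^d\le e^D$. Each atom $u$ has a fixed representative $\bar u\in u$.

Let $J=\lceil\log_2T\rceil$. For each \emph{level} $j\in\{0,\dots,J\}$, divide time into consecutive \emph{blocks} of $2^j$ rounds. The level-$j$ block containing $t$ starts after round $s_j(t)=2^j\lfloor(t-1)/2^j\rfloor$. Throughout this block we use the partition $\cQ_{t,j}=\cP_{s_j(t)}$, so higher levels are coarser. Let $\pi_{t,j}(a)$ be the representative of the atom of $\cQ_{t,j}$ that contains $a$.

Fix $\lambda\in(0,1]$, and set $\lambda_j=2^j\lambda$ and $\gamma=1/\lambda_J$. For a finitely supported distribution $q$, write $\ip qg=\sum_aq(a)g(a)$, and let $H_{t,j}(q)\in[0,D]$ be the entropy of the masses that $q$ gives to the atoms of $\cQ_{t,j}$.

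\begin{algorithm}[h]
\caption*{\textsc{Layered Leader}}
\begin{algorithmic}[1]
\For{$t=1,\dots,T$}
\State Let $p_t$ minimize $F_t(q)=\sum_{s<t}\ip q{g_s}-\sum_{j=0}^J\lambda_jH_{t,j}(q)$
\State Play $A_t\sim p_t$, and observe $C_t$ and the loss on it
\State Form an estimate $g_t:\cA\to\mathbb R$ that is constant on the atoms of $\cP_{t-1}$
\EndFor
\end{algorithmic}
\end{algorithm}

The objective depends only on the masses of the atoms of $\cP_{t-1}$, so a minimizer supported on their representatives exists. Our two algorithms differ only in the estimate $g_t$.

\begin{lemma}\label{lem:ftrl}
For each $t$, write $g_t=y_t+z_t$ and choose two distinct levels $j,k$ such that $y_t\ge0$ is constant on the atoms of $\cQ_{t,j}$ and $z_t\ge-\lambda_k$ is constant on the atoms of $\cQ_{t,k}$. Let
\[
\xi_t=\frac{\ip{p_t}{y_t^2}}{2\lambda_j}+\ip{p_t}{|z_t|}.
\]
Then $\sum_t(\ip{p_t}{g_t}-g_t(a))\le2(J+1)\lambda DT+\sum_t\xi_t$ for every $a\in\cA$.
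\end{lemma}

\begin{proof}
Let $\KL_i$ denote relative entropy on $\cQ_{t,i}$, and let $q_\theta=(1-\theta)p_t+\theta q$. We have
\[
H_{t,i}(q_\theta)\ge(1-\theta)H_{t,i}(p_t)+\theta H_{t,i}(q)+\theta\KL_i(q\|q_\theta),
\]
because the two sides differ by $(1-\theta)\KL_i(p_t\|q_\theta)$. Substitute this into $F_t(p_t)\le F_t(q_\theta)$, divide by $\theta$, and let $\theta\to0$. This gives
\[
F_t(q)\ge F_t(p_t)+\sum_i\lambda_i\KL_i(q\|p_t).
\]
Let $\varphi(s)=e^{-s}-1+s$. If $v$ is constant on the atoms of $\cQ_{t,i}$, the Gibbs variational inequality and $-\ln s\ge1-s$ give
\[
\ip qv+\lambda_i\KL_i(q\|p_t)\ge-\lambda_i\ln\ip{p_t}{e^{-v/\lambda_i}}\ge\ip{p_t}v-\lambda_i\ip{p_t}{\varphi(v/\lambda_i)}.
\]
Apply this to $y_t$ at level $j$, using $\varphi(s)\le s^2/2$ for $s\ge0$. Apply it to $z_t$ at level $k$, using $\varphi(s)\le|s|$ for $s\ge-1$. For every $q$ we obtain
\begin{equation}\label{eq:step}
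F_t(q)+\ip q{g_t}\ge F_t(p_t)+\ip{p_t}{g_t}-\xi_t.
\end{equation}
The level-$i$ partition changes only between blocks. Hence $F_1\ge-D\sum_i\lambda_i$, and $F_{t+1}(q)\ge F_t(q)+\ip q{g_t}-D\sum_{i:2^i\mid t}\lambda_i$ for $t<T$. Now sum \eqref{eq:step}, with $q=p_{t+1}$ for $t<T$ and with the point mass at $a$ for $t=T$. The point mass has zero entropy, and level $i$ has at most $2^{J-i}$ blocks. The entropy terms therefore contribute at most $(J+1)2^J\lambda D\le2(J+1)\lambda DT$.
\end{proof}

Fix a round $t$ and a cell $C$ of $x_t$. Its \emph{rounding} at level $j$ is $C^j=\{a:\pi_{t,j}(a)\in C\}$. Let $h=\ell_t\I_C$, which is known to the learner when $C_t=C$. For $a,b$ in the same part of $\cP_0$,
\begin{equation}\label{eq:h}
h(b)-h(a)\le\I\{b\in C,\ a\notin C\}.
\end{equation}
The \emph{level-$j$ estimate} is $c\cdot h\circ\pi_{t,j}$, with \emph{weight} $c=1/(p_t(C\cup C^j)+\gamma)$. Note that $c\,p_t(C)\le1$ and $c\,p_t(C^j)\le1$. Its bias is bounded as follows.

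\begin{lemma}\label{lem:bias}
$\ip{p_t}h-p_t(C)\ip{p_t}{c\cdot h\circ\pi_{t,j}}\le\min\{p_t(C),\ p_t(C\triangle C^j)+\gamma\}$.
\end{lemma}

\begin{proof}
The first bound holds because $\ip{p_t}h\le p_t(C)$. By \eqref{eq:h}, $\ip{p_t}{h\circ\pi_{t,j}}\ge\ip{p_t}h-p_t(C\setminus C^j)$. The left-hand side is thus at most $\ip{p_t}h(1-c\,p_t(C))+p_t(C\setminus C^j)$. Since $\ip{p_t}h\le1/c$, the first term is at most $1/c-p_t(C)=p_t(C^j\setminus C)+\gamma$.
\end{proof}

\subsection{Exposure and Discretization Error}\label{sec:exposure}

Index cells by $\omega=(x,i)$, and let $\omega_t$ be the index of the observed cell. Let $\nu$ be the product of $\mu$ and the counting measure on $[M]$, and let $\nu_t(d\omega)=f_t(x)\nu(d\omega)$. Both measures have mass $M$. Inside integrals we abbreviate $C(\omega)$ to $C$. Given the past, $\omega_t$ has law $p_t(C)\,d\nu_t$. The \emph{exposure} of $\omega$ after $s$ rounds is
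\[
W_s(\omega)=\sum_{t\le s}f_t(x)\,p_t(C(\omega)).
\]
Let $S(a,b)=\{\omega:C(\omega)\text{ separates }a,b\}$. The next lemma says that the cells separating two actions of one atom have little total exposure. It also provides a finite net, which only the analysis uses. Its proof is in Appendix~\ref{app:net}.

\begin{lemma}\label{lem:net}
There is an absolute constant $\kappa\ge1$ such that the following holds with $B=\kappa D$. For each $\sigma$-smooth environment, there are a nonrandom set $\cN\subseteq\cA$ with $\ln|\cN|\le B$ and a map $a\mapsto a'\in\cN$ that preserves the parts of $\cP_0$ and satisfies $\nu(S(a,a'))\le\sigma/T$. Moreover, on an event $\cE$ of probability at least $1-3/T^2$:
\begin{enumerate}
\item[(a)] for every $a$, the actions $a$ and $a'$ lie in different cells of $x_t$ in at most $B$ rounds;
\item[(b)] $\int_{S(a,b)}W_s\,d\nu\le B$ for all $s\le T$ and all $a,b$ in a common atom of $\cP_s$.
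\end{enumerate}
\end{lemma}

Set $\beta=1/(\sigma\lambda)$. The \emph{age} $j_t(\omega)$ is the largest level $j$ with $W_{s_j(t)}(\omega)\ge\beta$, or $-1$ if there is none. It identifies the coarsest partition in use that was built after $\omega$ became well exposed.

\begin{lemma}\label{lem:age}
For each $\omega$ and $j\ge0$, at most $2^j$ rounds have $j_t(\omega)=j$. Moreover,
\begin{equation}\label{eq:young}
\sum_t\int_{j_t=-1}p_t(C)\,d\nu_t\le\frac{2M}{\sigma\lambda},
\qquad
\sum_t\int_{j_t\ge0}\frac{d\nu_t}{\lambda_{j_t}}\le\frac{(J+1)M}{\sigma\lambda}.
\end{equation}
On $\cE$, any two actions $a,b$ in a common atom of $\cQ_{t,j}$ satisfy
\begin{equation}\label{eq:old}
\nu_t\big(S(a,b)\cap\{j_t\ge j\}\big)\le\lambda B.
\end{equation}
\end{lemma}

\begin{proof}
The age is never $J$, because $s_J(t)=0$. Let $\tau$ be the first time with $W_\tau(\omega)\ge\beta$. If $j_t(\omega)=j\ge0$, then $s_{j+1}(t)<\tau\le s_j(t)$. So $t$ lies in the second half of the level-$(j+1)$ block containing $\tau$. This proves the first statement and, since $f_t\le1/\sigma$, the second bound in \eqref{eq:young}.

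Next, $j_t(\omega)=-1$ means $W_{t-1}(\omega)<\beta$. The increments $f_t(x)p_t(C)$ over these rounds sum to at most $\beta+1/\sigma\le2\beta$. Integrating against $\nu$ gives the first bound in \eqref{eq:young}.

Finally, on $\{j_t\ge j\}$ we have $f_t\le W_{s_j(t)}/(\sigma\beta)=\lambda W_{s_j(t)}$. Lemma~\ref{lem:net}(b) then gives \eqref{eq:old}.
\end{proof}

We measure the rounding error of an action and of a cell by
\[
\rho_t(a)=\sum_{j=0}^J\nu_t\big(S(a,\pi_{t,j}(a))\cap\{j_t\ge j\}\big),
\qquad
\Delta_t(\omega)=\sum_{j=0}^{j_t(\omega)}p_t(C\triangle C^j).
\]
Exchanging sums shows that $\int\Delta_t\,d\nu_t=\ip{p_t}{\rho_t}$. On $\cE$ we have $\rho_t\le(J+1)\lambda B$. We always have $\rho_t\le2(J+1)$, because at most two cells of an instance separate a given pair. Therefore
\begin{equation}\label{eq:round}
\E\sum_t\int\Delta_t\,d\nu_t\le\E\sum_t\sup_a\rho_t(a)\le(J+1)(\lambda BT+3).
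\end{equation}

To control the comparator's estimated loss, we adapt the argument of \citet{Neu15}.

\begin{lemma}\label{lem:ix}
For $a\in\cN$, let $v_t(a,i)\in[0,1]$ and $n_t(a)\ge0$ be determined by the past, $x_t$, and $\ell_t$. Suppose that $\sum_iv_t(a,i)\le\ell_t(a)+n_t(a)$. Let $e_t(a)=v_t(a,i_t)/(p_t(C_t)+\gamma)$, where $\omega_t=(x_t,i_t)$. Then
\[
\E\max_{a\in\cN}\sum_t\big(e_t(a)-\ell_t(a)-\E_tn_t(a)\big)\le2\lambda BT.
\]
\end{lemma}

\begin{proof}
For $p>0$ and $v\in[0,1]$, we have $\frac{\gamma v}{p+\gamma}\le\frac{\gamma v/p}{1+\gamma v/p}\le\ln(1+\gamma v/p)$. So the average of $e^{\gamma(e_t(a)-\ell_t(a))}$ over $A_t$ is at most
\[
\big(1+\gamma\ell_t(a)+\gamma n_t(a)\big)e^{-\gamma\ell_t(a)}\le1+\gamma n_t(a).
\]
It follows that $\exp\big(\gamma\sum_t(e_t(a)-\ell_t(a)-\E_tn_t(a))\big)$ has mean at most one. Summing over $\cN$ and applying Jensen's inequality bounds the expected maximum by $\ln|\cN|/\gamma\le2\lambda BT$.
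\end{proof}

We can now split the regret among the cells. For a cell $C=C(\omega)$ of $x_t$, define its \emph{charge}
\[
\chi_t(\omega)=\ip{p_t}h-p_t(C)\ip{p_t}{g_t}+p_t(C)\,\xi_t,
\]
where $g_t$ and $\xi_t$ take the values they would have if $\omega_t=\omega$.

\begin{proposition}\label{prop:master}
For any estimates and decompositions as in Lemma~\ref{lem:ftrl},
\[
R_T\le\E\sum_{t,i}\chi_t(x_t,i)+\E\max_{a\in\cN}\sum_t\big(g_t(a)-\ell_t(a)\big)+2(J+1)\lambda DT+B+2.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:net}(a), restricting the comparator to $\cN$ costs at most $B+3/T$ in expectation. For $a\in\cN$, Lemma~\ref{lem:ftrl} bounds $\sum_t(\ell_t(A_t)-\ell_t(a))$ by
\[
\sum_t\big(\ell_t(A_t)-\ip{p_t}{g_t}+\xi_t\big)+\sum_t\big(g_t(a)-\ell_t(a)\big)+2(J+1)\lambda DT.
\]
Averaging the $t$-th term of the first sum over $A_t$ gives $\sum_i\chi_t(x_t,i)$.
\end{proof}

\subsection{A $\sqrt{MdT}$ Upper Bound for i.i.d.\ Instances}\label{sec:iid}

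When $\sigma=1$, the exposure $W_s(\omega_t)=\sum_{r\le s}p_r(C_t)$ depends only on the observed cell and on the learner's own past distributions. The learner can therefore compute the age of the observed cell.

\begin{algorithm}[h]
\caption*{\textsc{Round by Age} (estimate for \textsc{Layered Leader})}
\begin{algorithmic}[1]
\State Compute the age $j=j_t(\omega_t)$
\State If $j=-1$, return $g_t=0$; otherwise return the level-$j$ estimate for $C_t$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:iid}
In every i.i.d.\ environment, \textsc{Round by Age} with $\lambda=\sqrt{M/(DT)}$ has regret
\[
R_T=O\big(\sqrt{MDT}\,\log T\big).
\]
\end{theorem}

\begin{proof}
Use Proposition~\ref{prop:master} with $y_t=g_t$ and $z_t=0$. A cell of age $-1$ has charge at most $p_t(C)$. For a cell of age $j\ge0$, we have $p_t(C)\ip{p_t}{g_t^2}\le c^2p_t(C)p_t(C^j)\le1$. Lemma~\ref{lem:bias} then gives
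\[
\chi_t(\omega)\le\Delta_t(\omega)+\gamma+\frac1{2\lambda_j}.
\]
These bounds depend only on $\omega$ and the past, so their expected sum over the cells of $x_t$ is an integral against $\nu_t$. By \eqref{eq:young}, \eqref{eq:round}, and $\gamma MT\le M/\lambda$, the expected total charge is $O(JM/\lambda+J\lambda DT)$.

For the comparator, consider a cell $C=C(x_t,i)$ of age $j$. Set $v_t(a,i)=(\ell_t\I_C)(\pi_{t,j}(a))$ if $j\ge0$, and $v_t(a,i)=0$ otherwise. Let $n_t(a)$ count the cells of $x_t$ that have some age $j\ge0$ and separate $a$ from $\pi_{t,j}(a)$. By \eqref{eq:h}, Lemma~\ref{lem:ix} applies. Since $g_t\le e_t$ and $\E_tn_t(a)\le\rho_t(a)$, that lemma and \eqref{eq:round} bound the comparator term by $2\lambda BT+(J+1)(\lambda BT+3)$.

Altogether $R_T=O(JM/\lambda+J\lambda DT+D)$. The choice of $\lambda$ and the assumption $D\le T$ give the result.
\end{proof}

\section{The Smooth Adversarial Setting}\label{sec:smooth}

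For $\sigma<1$, ages are hidden from the learner. Section~\ref{sec:smoothupper} gives an estimate that does not use them. Section~\ref{sec:lower} proves a lower bound for all $\sigma\in(0,1]$.

\subsection{A $d\sqrt{MT/\sigma}$ Upper Bound for Smooth Instances}\label{sec:smoothupper}

We now round a cell according to its current probability, at level
\[
k_t(\omega)=\min\{k\ge0:\lambda_k(p_t(C(\omega))+\gamma)\ge1\}.
\]
This is at most $J$ because $\lambda_J\gamma=1$. Let $c_t(\omega)$ be the weight of the estimate at level $k=k_t(\omega)$. Then
\begin{equation}\label{eq:class}
c_t(\omega)\le\lambda_k
\qquad\text{and}\qquad
p_t(C(\omega))\le2/\lambda_k.
\end{equation}
The second bound follows from minimality if $k\ge1$, and from $\lambda\le1$ if $k=0$.

Rounding overcharges an action when its representative lies in the observed cell and the action does not. We record these overcharges in \emph{accounts}. Let $m^\star=\lceil6D\rceil$, and define the \emph{scale} of an atom by
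\[
m_t(u)=\min\{m^\star,\lfloor\log_2(1/p_t(u))\rfloor\},
\]
with $m_t(u)=m^\star$ if $p_t(u)=0$. There is one account $(k,I,u,m)$ for each level $k$, each level-$k$ block $I$, each atom $u$ of the level-$k$ partition used on $I$, and each $m\in\{0,\dots,m^\star\}$. It stores a function $Z:u\to[0,\infty)$, initially zero.

\begin{algorithm}[h]
\caption*{\textsc{Round and Rebate} (estimate for \textsc{Layered Leader})}
\begin{algorithmic}[1]
\State Let $k=k_t(\omega_t)$, $c=c_t(\omega_t)$, $h=\ell_t\I_{C_t}$, and let $I$ be the level-$k$ block containing $t$
\For{each atom $u$ of $\cQ_{t,k}$}
\State In account $(k,I,u,m_t(u))$, add $c\,\I\{\bar u\in C_t,\ a\notin C_t\}$ to $Z(a)$ for all $a\in u$
\State On $u$, set the \emph{rebate} $b_t$ to the resulting increase of $\big(\max_{a\in u}Z(a)-12B\lambda_k\big)_+$
\EndFor
\State Return $g_t=c\cdot h\circ\pi_{t,k}-b_t$
\end{algorithmic}
\end{algorithm}

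Every step uses only observed quantities, and $0\le b_t\le c\,\I_{C_t^k}$.

\begin{theorem}\label{thm:smooth}
In every $\sigma$-smooth environment, \textsc{Round and Rebate} with $\lambda=D^{-1}\sqrt{M/(\sigma T)}$ has regret
\[
R_T=O\big(D\sqrt{MT/\sigma}\,\log T\big).
\]
\end{theorem}

The proof rests on three claims. Call $\omega$ \emph{unresolved} in round $t$ if $j_t(\omega)\le k_t(\omega)$. Let $\cU_t$ be the set of unresolved indices, and let $U_t=\int_{\cU_t}p_t(C)\,d\nu_t$. The first claim says that such cells are seldom observed.

\begin{claim}\label{cl:unres}
$\sum_tU_t\le(4J+6)M/(\sigma\lambda)$.
\end{claim}

\begin{proof}
Cells of age $-1$ contribute at most $2M/(\sigma\lambda)$ by \eqref{eq:young}. Fix $\omega$ and $k$. By Lemma~\ref{lem:age}, fewer than $2^{k+1}$ rounds satisfy $0\le j_t(\omega)\le k_t(\omega)=k$. In each of them, $f_t(x)p_t(C)\le2/(\sigma\lambda_k)$ by \eqref{eq:class}. These rounds contribute at most $4/(\sigma\lambda)$. Sum over $k$ and integrate against $\nu$.
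\end{proof}

The second claim says that the rebates are large enough for the comparator.

\begin{claim}\label{cl:comp}
$\E\max_{a\in\cN}\sum_t(g_t(a)-\ell_t(a))=O(J\lambda D^2T)$.
\end{claim}

\begin{proof}
Fix $a$. In the notation of the algorithm, \eqref{eq:h} gives
\[
g_t(a)\le\frac{\ell_t(a)\I\{a\in C_t\}}{p_t(C_t)+\gamma}
+\Big(c\,\I\{\pi_{t,k}(a)\in C_t,\ a\notin C_t\}-b_t(a)\Big).
\]
Lemma~\ref{lem:ix}, with $n_t=0$, handles the first term at a cost of $2\lambda BT$. In each round, exactly one account whose atom contains $a$ is updated. Over the rounds belonging to one such account, the second term sums to
\[
Z(a)-(\max Z-12B\lambda_k)_+\le12B\lambda_k,
\]
where $Z$ is the final content of the account. At level $k$, at most $2^{J-k}(m^\star+1)$ accounts have an atom containing $a$. The total is at most $24(J+1)(m^\star+1)\lambda BT$.
\end{proof}

The third claim says that the rebates cost the learner little.

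\begin{claim}\label{cl:rebate}
$\E\sum_t\ip{p_t}{b_t}\le4(J+1)\lambda BT+4\,\E\sum_tU_t+3$.
\end{claim}

\begin{proof}
Atoms of scale $m^\star$ contribute at most $T\cdot e^D2^{-m^\star}\lambda_J\le1$ in total. Indeed, $\lambda_J\le2T$ and $2^{m^\star}\ge e^{4D}\ge2T^2e^D$.

Fix an account $(k,I,u,m)$ with $m<m^\star$. For $t\in I$ and any $a\in\cA$, let
\[
Y_t(a)=\frac{c_t(\omega_t)}{\lambda_k}\,\I\{k_t(\omega_t)=k,\ m_t(u)=m,\ \bar u\in C_t,\ a\notin C_t\}\in[0,1].
\]
The final content of the account is $Z(a)=\lambda_k\sum_{t\in I}Y_t(a)$.

The atoms are determined when the block starts, so we can list them then and apply Fact (F3) of Appendix~\ref{app:facts} to each. There are at most $4T$ blocks over all levels, $e^D$ atoms per block, $8D$ scales, and $e^B$ net points. Also $\ln(4T\cdot e^D\cdot8D\cdot e^B\cdot T^2)\le9B$. Hence, with probability at least $1-1/T^2$, all accounts and all $a'\in\cN$ satisfy
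\[
\sum_{t\in I}Y_t(a')\le2\sum_{t\in I}\E_tY_t(a')+9B.
\]
Assume that this event and $\cE$ both hold. We have $|Y_t(a)-Y_t(a')|\le\I\{\omega_t\in S(a,a')\}$. By Lemma~\ref{lem:net}, these indicators sum to at most $B$, and their conditional means sum to at most $1$. So for every $a\in u$,
\begin{equation}\label{eq:account}
Z(a)-12B\lambda_k\le2\lambda_k\sum_{t\in I}\E_tY_t(a).
\end{equation}

The term $\E_tY_t(a)$ vanishes unless $m_t(u)=m$. In that case,
\begin{align*}
\lambda_k\E_tY_t(a)
&=\int p_t(C)\,c_t\,\I\{k_t=k,\ \bar u\in C,\ a\notin C\}\,d\nu_t\\
&\le\lambda B+\int_{\cU_t}p_t(C)\,c_t\,\I\{k_t=k,\ \bar u\in C\}\,d\nu_t
=:V_{t,k}(u).
\end{align*}
Outside $\cU_t$ we used $j_t>k$, the bound $p_t(C)c_t\le1$, and \eqref{eq:old} for the pair $a,\bar u$.

By \eqref{eq:account}, the rebates of the account add up to at most $2\sum_{t\in I:m_t(u)=m}V_{t,k}(u)$. In all these rounds, $2^{-m-1}<p_t(u)\le2^{-m}$. The account's contribution to $\sum_t\ip{p_t}{b_t}$ is therefore at most
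\[
4\sum_{t\in I:\,m_t(u)=m}p_t(u)V_{t,k}(u).
\]
We now sum over accounts. We have $\sum_{u\in\cQ_{t,k}}p_t(u)\I\{\bar u\in C\}=p_t(C^k)$, and $c_t\,p_t(C^k)\le1$ when $k_t=k$. Thus
\[
\sum_k\sum_{u\in\cQ_{t,k}}p_t(u)V_{t,k}(u)\le(J+1)\lambda B+U_t.
\]
The two events fail with total probability at most $4/T^2$. Since $\ip{p_t}{b_t}\le1$ always, their failure contributes at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
It remains to bound the charges in Proposition~\ref{prop:master}. The decomposition $g_t=y_t+z_t$ is used only in the analysis, so it may depend on the hidden age. Fix a cell $C=C(\omega)$ of $x_t$, and write $j=j_t(\omega)$, $k=k_t(\omega)$, and $c=c_t(\omega)$.

If $j\le k$, take $y_t=0$ and $z_t=g_t$ at level $k$. This is allowed because $|g_t|\le c\,\I_{C^k}\le\lambda_k$, and it gives $\xi_t\le c\,p_t(C^k)\le1$. By Lemma~\ref{lem:bias},
\[
\chi_t(\omega)\le2p_t(C)+p_t(C)\ip{p_t}{b_t}.
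\]

If $j>k$, take $y_t=c\cdot h\circ\pi_{t,j}$ at level $j$ and $z_t=g_t-y_t$ at level $k$. The function $z_t$ is constant on the atoms of $\cQ_{t,k}$, since this partition refines $\cQ_{t,j}$. On $C^k$ we have $h\circ\pi_{t,k}\ge h\circ\pi_{t,j}$ by \eqref{eq:h}, so $z_t\ge-b_t\ge-c$. Off $C^k$ we have $g_t=0$, so again $z_t\ge-c\ge-\lambda_k$.

Let $r=p_t(C^j\triangle C^k)$, which is at most $\Delta_t(\omega)$. Using $c\,p_t(C^k)\le1$ and $c\le\lambda_j$, we get
\[
\frac{\ip{p_t}{y_t^2}}{2\lambda_j}\le\frac{c^2(p_t(C^k)+r)}{2\lambda_j}\le\frac c{2\lambda_j}+\frac{cr}2,
\qquad
\ip{p_t}{|z_t|}\le cr+\ip{p_t}{b_t}.
\]
Together with $c\,p_t(C)\le1$ and Lemma~\ref{lem:bias}, this gives
\[
\chi_t(\omega)\le3\Delta_t(\omega)+\gamma+\frac1{2\lambda_j}+2p_t(C)\ip{p_t}{b_t}.
\]

Integrate the two bounds against $\nu_t$ and sum over $t$. The term $p_t(C)\ip{p_t}{b_t}$ integrates to $\E_t\ip{p_t}{b_t}$. By \eqref{eq:young}, \eqref{eq:round}, and Claims~\ref{cl:unres} and~\ref{cl:rebate}, the expected total charge is $O(JM/(\sigma\lambda)+J\lambda DT)$. Claim~\ref{cl:comp} and Proposition~\ref{prop:master} now yield
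\begin{equation}\label{eq:final}
R_T=O\Big(\frac{JM}{\sigma\lambda}+J\lambda D^2T+D\Big).
\end{equation}
Substituting $\lambda$ completes the proof.
\end{proof}

The algorithm uses $\sigma$ only to tune $\lambda$. If $\sigma$ is unknown, taking $\lambda=D^{-1}\sqrt{M/T}$ in \eqref{eq:final} still gives regret $O(\sigma^{-1}D\sqrt{MT}\log T)$.

\subsection{A $\sqrt{MdT/\sigma}$ Lower Bound}\label{sec:lower}

We chain together about $d/\sigma$ copies of the hard $M$-armed bandit instance of \citet{ACFS02}. Nested intervals, a standard device for thresholds, make a single action optimal in all copies.

\begin{theorem}\label{thm:lower}
For all $M,d\ge2$, there is a family with $M$ cells per instance, dimension at most $d$, and $N=1$ with the following property. For every $\sigma\in(0,1]$, every $T$, and every learner, some $\sigma$-smooth environment forces
\[
R_T\ge\frac1{80}\min\big\{T,\sqrt{MdT/\sigma}\big\}.
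\]
For $\sigma=1$, the pairs $(x_t,\ell_t)$ in this environment are i.i.d.
\end{theorem}

\begin{proof}
Let $k=\lfloor d/2\rfloor$ and $\cA=[0,1)^k$. An instance selects a coordinate and splits it into $M$ intervals. Three intervals cannot cut a line into eight pieces, so the dimension is at most $2k$.

Let $n=\lfloor1/\sigma\rfloor$, and divide time into $n$ phases of at most $L=\lceil T/n\rceil$ rounds. Draw independent uniform digits $\theta_{i,m}\in[M]$ for $i\in[k]$ and $m\in[n]$. Start from $I_{i,1}=[0,1)$, split $I_{i,m}$ into $M$ equal half-open intervals, and let $I_{i,m+1}$ be the $\theta_{i,m}$-th. The instance $x_{i,m}$ splits coordinate $i$ into these $M$ intervals, with the two outer ones extended to cover $[0,1)$.

Each round of phase $m$ presents $x_{i,m}$ for a uniform $i$. Its cells receive independent Bernoulli losses of mean $1/2$, except for cell $\theta_{i,m}$, whose mean is $1/2-\varepsilon$. We take
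\[
\varepsilon=\tfrac14\min\big\{1,\sqrt{kM/(2L)}\big\}.
\]
For fixed digits, this environment is $\sigma$-smooth with respect to the uniform mixture of the $kn$ instances. Any action in $\prod_iI_{i,n+1}$ lies in the good cell in every round.

Fix $(i,m)$ and all the other digits. The instances of phases $1,\dots,m$ do not depend on $\theta_{i,m}$. Let $P^\theta$ be the law of the actions, instances, and observed losses through phase $m$ when $\theta_{i,m}=\theta$. Let $P^0$ be the law when all cells of $x_{i,m}$ have mean $1/2$ instead. One observation of cell $\theta$ contributes $-\frac12\ln(1-4\varepsilon^2)\le4\varepsilon^2$ to $\KL(P^0\|P^\theta)$. The chain rule therefore gives $\sum_\theta\KL(P^0\|P^\theta)\le4\varepsilon^2L/k$. By the inequalities of Pinsker and Jensen, every round $t$ of phase $m$ satisfies
\[
\frac1M\sum_\theta P^\theta\big(A_t\in C(x_{i,m},\theta)\big)\le\frac1M+\varepsilon\sqrt{\frac{2L}{kM}}\le\frac34.
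\]
The coordinate presented in round $t$ is independent of $A_t$ and of the digits. So the regret, averaged over the digits, is at least $\varepsilon T/4$. If $n>T$, then $L=1$ and $\varepsilon=1/4$. Otherwise $L\le2T/n\le4\sigma T$. Since $k\ge d/3$, the bound follows in both cases.
\end{proof}

Finite dimension is also necessary for each individual family.

\begin{proposition}\label{prop:nec}
If a family has infinite dimension, then for every $T$ and every learner, some i.i.d.\ environment forces $R_T\ge T/4$.
\end{proposition}

\begin{proof}
Choose $2T$ cells that cut $\cA$ into $2^{2T}$ pieces. They intersect pairwise, so they belong to distinct instances. Let $\mu$ be uniform on these instances, and assign each a hidden uniform bit. The loss equals this bit on the chosen cell, and equals its complement elsewhere. Some action has zero loss on all the instances. In each round, the instance is new with probability at least $1/2$, and then the learner's expected loss is $1/2$.
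\end{proof}

\section{Conclusion}

Seeing one's own cell is enough to learn under every instance distribution, at rate $\tilde\Theta(\sqrt{MdT})$. Square-root regret persists against an adaptive smooth adversary whose base measure is unknown. We have not closed the factor $\sqrt d$ between Theorems~\ref{thm:smooth} and~\ref{thm:lower}. In our proof it comes only from the $O(D)$ scales of accounts in Claim~\ref{cl:comp}. It also remains open whether these rates can be reached with a polynomial number of calls to an optimization oracle.

\begin{thebibliography}{99}\small
\bibitem[Alon et al.(2017)]{ACGMMS17} N. Alon, N. Cesa-Bianchi, C. Gentile, S. Mannor, Y. Mansour, and O. Shamir. Nonstochastic multi-armed bandits with graph-structured feedback. \emph{SIAM J. Comput.}, 2017.
\bibitem[Auer et al.(2002)]{ACFS02} P. Auer, N. Cesa-Bianchi, Y. Freund, and R. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.}, 2002.
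\bibitem[Balcan et al.(2021)]{BDDKSV21} M.-F. Balcan, D. DeBlasio, T. Dick, C. Kingsford, T. Sandholm, and E. Vitercik. How much data is sufficient to learn high-performing algorithms? \emph{STOC}, 2021.
\bibitem[Balcan et al.(2020)]{BDP20} M.-F. Balcan, T. Dick, and W. Pegden. Semi-bandit optimization in the dispersed setting. \emph{UAI}, 2020.
\bibitem[Balcan et al.(2018)]{BDV18} M.-F. Balcan, T. Dick, and E. Vitercik. Dispersion for data-driven algorithm design, online learning, and private optimization. \emph{FOCS}, 2018.
\bibitem[Balcan et al.(2024)]{BNS24} M.-F. Balcan, A. T. Nguyen, and D. Sharma. Algorithm configuration for structured Pfaffian settings. arXiv:2409.04367, 2024.
\bibitem[Balcan et al.(2026)]{BPS26} M.-F. Balcan, W. Pegden, and D. Sharma. Invited open problem: Online optimization of piecewise-Lipschitz functions with applications to data-driven algorithm design. \emph{COLT}, 2026.
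\bibitem[Beygelzimer et al.(2011)]{BLLRS11} A. Beygelzimer, J. Langford, L. Li, L. Reyzin, and R. Schapire. Contextual bandit algorithms with supervised learning guarantees. \emph{AISTATS}, 2011.
\bibitem[Blanchard(2025)]{Bla25} M. Blanchard. Agnostic smoothed online learning. \emph{STOC}, 2025. arXiv:2410.05124.
\bibitem[Block et al.(2022)]{BDGR22} A. Block, Y. Dagan, N. Golowich, and A. Rakhlin. Smoothed online learning is as easy as statistical learning. \emph{COLT}, 2022.
\bibitem[Block et al.(2024)]{BRS24} A. Block, A. Rakhlin, and A. Shetty. On the performance of empirical risk minimization with smoothed data. \emph{COLT}, 2024.
\bibitem[Boucheron et al.(2005)]{BBL05} S. Boucheron, O. Bousquet, and G. Lugosi. Theory of classification: A survey of some recent advances. \emph{ESAIM Probab. Stat.}, 2005.
\bibitem[Cesa-Bianchi et al.(2024)]{CCCFL24} N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, and S. Leonardi. The role of transparency in repeated first-price auctions with unknown valuations. \emph{STOC}, 2024.
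\bibitem[Cesa-Bianchi et al.(2017)]{CGGG17} N. Cesa-Bianchi, P. Gaillard, C. Gentile, and S. Gerchinovitz. Algorithmic chaining and the role of partial feedback in online nonparametric learning. \emph{COLT}, 2017.
\bibitem[Chen and Yu(2026)]{CY26} X. Chen and Y. Yu. Agnostic smoothed online regression with adversarial responses. arXiv:2609.32478, 2026.
\bibitem[Goldberg and Jerrum(1995)]{GJ95} P. Goldberg and M. Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Mach. Learn.}, 1995.
\bibitem[Gupta and Roughgarden(2017)]{GR17} R. Gupta and T. Roughgarden. A PAC approach to application-specific algorithm selection. \emph{SIAM J. Comput.}, 2017.
\bibitem[Haghtalab et al.(2021)]{HRS21} N. Haghtalab, T. Roughgarden, and A. Shetty. Smoothed analysis with adaptive adversaries. \emph{FOCS}, 2021.
\bibitem[Haussler(1995)]{Hau95} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory A}, 1995.
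\bibitem[Koc\'ak et al.(2014)]{KNVM14} T. Koc\'ak, G. Neu, M. Valko, and R. Munos. Efficient learning by implicit exploration in bandit problems with side observations. \emph{NeurIPS}, 2014.
\bibitem[Lazaric and Munos(2009)]{LM09} A. Lazaric and R. Munos. Hybrid stochastic-adversarial on-line learning. \emph{COLT}, 2009.
\bibitem[Martin et al.(2022)]{MMRZ22} M. Martin, P. Mertikopoulos, T. Rahier, and H. Zenati. Nested bandits. \emph{ICML}, 2022.
\bibitem[Neu(2015)]{Neu15} G. Neu. Explore no more: Improved high-probability regret bounds for non-stochastic bandits. \emph{NeurIPS}, 2015.
\bibitem[Voitovych et al.(2026)]{VBRS26} S. Voitovych, A. Block, A. Rakhlin, and A. Shetty. Oracle-efficient and parameter-free agnostic smoothed online learning. arXiv:2610.10499, 2026.
\bibitem[Xie et al.(2023)]{XFBJK23} T. Xie, D. Foster, Y. Bai, N. Jiang, and S. Kakade. The role of coverage in online reinforcement learning. \emph{ICLR}, 2023.
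\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Known Facts}\label{app:facts}

\begin{enumerate}
\item[(F1)] \citep{Hau95} Consider a class of sets of VC dimension at most $d$ and any probability measure. For $\epsilon\in(0,1]$, a subfamily whose pairwise symmetric differences have measure greater than $\epsilon$ has at most $e(d+1)(2e/\epsilon)^d$ members.

\item[(F2)] (From \citep[Theorem~5.1]{BBL05}.) Suppose that a class of sets has at most $\Gamma$ traces on any $2n$ points, and draw $n$ i.i.d.\ samples from $\mu$. With probability at least $1-\delta$, every set $G$ in the class contains at most $2n\mu(G)+4\ln(4\Gamma/\delta)$ samples.

\item[(F3)] Let $Y_t\in[0,1]$ be adapted. Each of the following holds with probability at least $1-\delta$, simultaneously for all $s$:
\[
\sum_{t\le s}Y_t\le2\sum_{t\le s}\E_tY_t+\ln\frac1\delta,
\qquad
\sum_{t\le s}\E_tY_t\le2\sum_{t\le s}Y_t+2\ln\frac1\delta.
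\]
Both follow from Ville's inequality, since $e^y\le1+2y$ and $e^{-y}\le1-y/2$ on $[0,1]$.
\end{enumerate}

\subsection{Missing Proof of Lemma~\ref{lem:net}}\label{app:net}

\paragraph{The net.}
Let $K=\lceil3\ln T/\sigma\rceil$ and $n=KT$. In each part of $\cP_0$, choose a maximal set of actions with pairwise distances $\nu(S(a,b))>1/n$. Let $\cN$ be the union of these sets. By maximality, each $a$ has some $a'\in\cN$ in the same part with $\nu(S(a,a'))\le1/n\le\sigma/T$. Fact (F1), applied to $\nu/M$, gives $|\cN|\le Ne(d+1)(2enM)^d$. Since $M$ and $1/\sigma$ are at most $T$, we get $\ln|\cN|=O(D)$.

\paragraph{Property (a).}
We use the coupling of \citet{HRS21}. Generate $x_t$ by drawing $X_{t,1},X_{t,2},\dots$ i.i.d.\ from $\mu$, accepting each with probability $\sigma f_t(X_{t,l})$, and keeping the first accepted draw. This preserves the law of the interaction. Except with probability $T(1-\sigma)^K\le T^{-2}$, each $x_t$ is among the first $K$ draws of its round. These $n$ draws are i.i.d.\ from $\mu$.

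Let $G(a,b)$ be the set of instances that put $a$ and $b$ in different cells. By Sauer's lemma, these sets have at most $\Gamma=(2nM+1)^{2d}$ traces on $2n$ instances. Also $\mu(G(a,a'))\le1/n$. By (F2), except with probability $T^{-2}$, every $G(a,a')$ contains at most
\[
B_0=2+4\ln(4T^2\Gamma)=O(D)
\]
of the $n$ draws. This proves (a) with $B_0$ in place of $B$.

\paragraph{Property (b).}
For a pair $a',b'\in\cN$, let $Y_t=\I\{\omega_t\in S(a',b')\}$. Then $\sum_{t\le s}\E_tY_t=\int_{S(a',b')}W_s\,d\nu$. By (F3), except with probability $T^{-2}$, all such pairs and all $s$ satisfy
\[
\int_{S(a',b')}W_s\,d\nu\le2\sum_{t\le s}Y_t+2\ln(T^2|\cN|^2).
\]
Suppose that $a$ and $b$ share an atom of $\cP_s$. No cell observed up to time $s$ separates them. By (a), at most $2B_0$ of these cells separate $a'$ from $b'$. Moreover,
\[
S(a,b)\subseteq S(a',b')\cup S(a,a')\cup S(b,b').
\]
Since $W_s\le T/\sigma$, each of the last two sets contributes at most $1$ to the integral. Therefore
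\[
\int_{S(a,b)}W_s\,d\nu\le4B_0+2\ln(T^2|\cN|^2)+2=O(D).
\]
The three failure probabilities sum to at most $3/T^2$. Choosing $\kappa$ large enough proves the lemma. \qed

\end{document}
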